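\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Hidden Capacity Eliminates the Option Value of Waiting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper studies irreversible investment by $n\geq 2$ firms that must infer their rivals' capacity from the market price. Market size contains an unobserved geometric Brownian motion, whose volatility may be arbitrarily small. For general demand curves and observable shocks, the industry is then never worth more than the replacement cost of its capital. This holds in every pure-strategy equilibrium, however the strategies depend on history. In the standard real options model, the zero-NPV rule is therefore the best equilibrium for the industry, and the known equilibria with positive option values are not limits of equilibria as the noise vanishes. With an earnings-based bound on the speed of investment, every profile of closed-loop strategies has a unique outcome. If the bound is loose enough, there is exactly one symmetric equilibrium, and it converges to perfect competition at an explicit rate.
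\end{abstract}

\noindent\emph{JEL subject classification:} C73, D25, D43, D82, G31, L13

\smallskip
\noindent\emph{Keywords:} Irreversible investment, Oligopoly, Equilibrium selection, Imperfect monitoring, Singular control

\section{Introduction}

A monopolist who faces uncertain demand invests only when the return exceeds the cost by a margin. Under perfect competition this margin disappears, and every investment has zero net present value (NPV). How much of it survives among a few firms is the basic question of strategic real options theory.

The literature gives conflicting answers. If firms commit to investment plans, the margin falls gradually with their number, as in Cournot competition.\footnote{See \cite{Baldursson98}, \cite{Grenadier02}, \cite{Aguerrevere03}, and \cite{Steg12}. The competitive benchmark is due to \cite{Leahy93}; see also \cite{BaldurssonKaratzas97}.}
\cite{BackPaulsen09} showed that Grenadier's strategies are not subgame perfect. They argued that reactions to actual investment can produce the competitive outcome with only two firms, and they explained why a game with such reactions is hard to define. \cite{Steg24} supplied an equilibrium concept and confirmed the competitive equilibrium, but he also found a continuum of Markov perfect equilibria with positive option values. \cite{NovyMarx09} had proposed further subgame perfect equilibria, in which a small firm forestalls preemption by a large one. The closed-loop theory thus has many equilibria and does not say which to expect.

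This paper shows that an arbitrarily small change in what the firms know removes all positive option values. In Steg's duopoly, observing the rival's capacity is equivalent to observing the demand shock and the price. Suppose now that market size has an additional permanent component that nobody observes. The firms still see the original shock and the price, and in equilibrium they still infer all capacities correctly. Nevertheless, in every pure-strategy equilibrium, Tobin's average $q$ for the industry is at most one at all times (Theorem~\ref{thm:main}). The result holds for any number $n\geq2$ of firms, any decreasing demand curve, and any observable shock process, subject to one integrability condition. It needs no symmetry, Markov property, or subgame perfection. In the model of Grenadier, Back and Paulsen, and Steg, it makes perfect competition the best equilibrium for the industry, and the only equilibrium outcome without loss-making investments (Theorem~\ref{thm:free}).

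The reason is the following deviation. A firm adds a small fraction to the industry's capital, so gradually that its rivals attribute the lower price to a smaller market. It then adds the same fraction to all later investments. In effect it has bought a stake in the whole industry at replacement cost, and it bears only its own part of the loss from the apparent fall in demand. To deter all $n$ firms, a positive industry rent would need an elasticity of at least $n$ with respect to market size. Even the monopoly rent has elasticity one. A positive rent would therefore have to be a bubble.

The conclusion does not depend on the conceptual difficulties of singular control. If each firm's growth rate is bounded by a multiple $K$ of its current excess return on capital, then arbitrary history-dependent strategies have unique outcomes and ordinary Nash equilibrium applies. No equilibrium of this game improves on the competitive industry value by more than $O(1/K)$. For large $K$ and equal initial capital there is exactly one symmetric equilibrium. It is a price trigger within $O(1/K)$ of the zero-NPV trigger (Theorem~\ref{thm:speed}).

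The closest earlier result is that of \cite{SannikovSkrzypacz07}. They show that the price wars of \cite{GreenPorter84} cannot sustain collusion when output is flexible and prices carry Brownian noise. Two ideas are taken from that work and from \cite{Sannikov07}: incentives are expressed by the sensitivity of continuation values to the noise, and adding the firms' constraints cancels transfers between them. In their setting the firms fall back to Cournot profits. Here the Cournot rent is lost as well, because the deviation also changes the rivals' view of demand. This second effect is the signal jamming of \cite{Riordan85} and \cite{MSU93}, which \cite{BCT17} and \cite{Taub23} study in dynamic oligopolies with private information. The deviation described above, and its consequence that two firms earn no rent in any equilibrium, appear to be new. That slight noise can overturn a prediction based on observable commitment is a theme of \cite{Bagwell95}.

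Sections~\ref{sec:model} and~\ref{sec:eql} set out the model and the equilibrium concept. Section~\ref{sec:approach} derives the incentive constraint and the general theorem. Section~\ref{sec:application} introduces the standard application, which Sections~\ref{sec:free} and~\ref{sec:speed} solve without and with a bound on investment speed. Section~\ref{sec:discussion} discusses scope and limits. Three appendices complete the proofs.

\section{Model}\label{sec:model}

There are $n\geq2$ firms with commonly known initial capital stocks $q^i>0$. A \emph{capital stock process} $Q^i$ is nondecreasing and right-continuous with $Q^i_0\geq Q^i_{0-}=q^i$. Write $Q=\sum_iQ^i$ and $q=\sum_iq^i$. A unit of capital costs one and produces a unit flow of output. The interest rate is $r>0$.

Demand is subject to two shocks. The \emph{public shock} $X$ is any progressively measurable process, with values in any measurable space, on a filtered probability space $(\Omega^0,\G,(\G_t),\PP^0)$. The filtration is right-continuous, generates $\G$, and may include public randomization. The \emph{hidden shock} is
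\begin{equation}\label{xi}
\xi_t=\exp\left(\eps B_t-\tfrac12\eps^2t\right),
\end{equation}
where $\eps>0$ and $B$ is a Brownian motion independent of $\G$. It scales the size of the market, so that the price is
\begin{equation*}
Y_t=P(X_t,\kappa_t),\qquad \kappa_t=Q_t/\xi_t .
\end{equation*}
Inverse demand $P\geq0$ is measurable and strictly decreasing in its second argument. The only further assumption is that a monopolist who could rent capital would have a finite value:
\begin{equation}\label{integrable}
\E\int_0^\infty e^{-rt}\bar\pi_t\,dt<\infty,\qquad\text{where }\bar\pi_t=\sup_{\kappa>0}\,\bigl(P(X_t,\kappa)-r\bigr)\kappa\geq0 .
\end{equation}
Firm $i$'s \emph{payoff} is
\begin{equation*}
\Pi^i=\E\int_0^\infty e^{-rt}Y_tQ^i_t\,dt-\E\int_{[0,\infty)}e^{-rt}\,dQ^i_t ,
\end{equation*}
and the expected investment cost is required to be finite.

Each firm observes $(\G_t)$, the price, and its own capital. It observes neither $\xi$ nor the other firms' capital. For $\eps=0$ and $n=2$, the price would reveal the rival's capital, which is the information structure of \cite{Steg24}.

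\section{Equilibrium concept}\label{sec:eql}

Given the public shock, observing the price is the same as observing $\kappa$. A \emph{public history} is therefore a pair $\omega=(\omega^0,\kappa)$, where $\omega^0\in\Omega^0$ and $\kappa$ is a positive c\`adl\`ag path. Let $\Omega$ be the set of public histories, and let $(\F_t)$ be the right-continuous filtration generated by $\G_t$ and $(\kappa_s)_{s\leq t}$. Only pure strategies are considered, so that every firm's capital is a functional of the public history.

As is usual under imperfect monitoring, behavior determines the law of the public history. An \emph{outcome} consists of a probability measure $\PP$ on $\Omega$ with marginal $\PP^0$, together with adapted capital stock processes $Q^1,\dots,Q^n$ of finite expected cost, such that
\begin{enumerate}
\item $\xi=Q/\kappa$ has the form \eqref{xi} for a Brownian motion $B$ in the filtration $(\G\vee\F_t)$;
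\item $\E[\,\cdot\mid\F_t]=\E[\,\cdot\mid\G_t]$ for bounded $\G$-measurable random variables.
\end{enumerate}
These conditions say that the shocks have the right law and that nobody anticipates them.

A \emph{strategy} for firm $j$ is a measurable set $\Sigma^j$ of pairs of a public history and an own capital path. These are the pairs that obey the firm's rule. An outcome is \emph{consistent with} $\Sigma^j$ if $(\omega,Q^j(\omega))\in\Sigma^j$ almost surely. The graph of any history-dependent feedback rule is a strategy. So is the \emph{trigger strategy} with threshold $p$, which requires that $Y_t\leq p$ for all $t$ and that $Q^j$ increase only when $Y_t=p$.

\begin{definition}\label{def:eql}
An \emph{equilibrium} is a strategy profile together with an outcome that is consistent with all strategies and that, for each $i$, maximizes $\Pi^i$ among the outcomes consistent with the strategies of the other firms.
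\end{definition}

This is the concept of \cite{Steg24}, without the Markov restriction and with optimality required only at the start. If strategies have unique outcomes, it is Nash equilibrium.

\section{Solution approach}\label{sec:approach}

Fix an outcome. Define firm $i$'s \emph{rent} and the present value of a unit of capital by
\begin{equation*}
U^i_t=\E\left[\int_t^\infty e^{-r(s-t)}(Y_s-r)Q^i_s\,ds\Bigm|\F_t\right],\qquad
v_t=\E\left[\int_t^\infty e^{-r(s-t)}Y_s\,ds\Bigm|\F_t\right],
\end{equation*}
always taking c\`adl\`ag versions. Both are finite, because $(Y-r)Q\leq\xi\bar\pi$ and investment costs are finite. Let $U=\sum_iU^i$. Integration by parts shows that the industry's market value is $Q_t+U_t$, and that
\begin{align}
\Pi^i&=q^i+\E U^i_0=q^i\,\E v_0+\E\int_{[0,\infty)}e^{-rt}(v_t-1)\,dQ^i_t,\label{payoff}\\
U_t&=Q_t(v_t-1)+\E\left[\int_{(t,\infty)}e^{-r(s-t)}(v_s-1)\,dQ_s\Bigm|\F_t\right].\label{decomp}
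\end{align}
The NPV of a unit invested at time $t$ is $v_t-1$. Say that \emph{no investment makes a loss} if almost surely $v_t\geq1$ for $dQ$-almost all $t$.

\subsection{Concealed deviations}\label{sec:dev}

For any semimartingale $D$, the covariation $[D,B]$ is absolutely continuous by the Kunita--Watanabe inequality. Define the \emph{sensitivity} $Z^D$ as the predictable process with $d[D,B]=\eps Z^D\,dt$. It measures the response of $D$ to $\log\xi$. Write $Z^i$ for the sensitivity of $U^i$, and $Z=\sum_iZ^i$ for that of $U$. Below, ``a.e.'' refers to $dt\otimes d\PP$.

Let $\ell$ be bounded, predictable, and zero after some fixed time. The \emph{tilt by $\ell$} is the measure $\PP^\ell$ whose density is the stochastic exponential of $\eps^{-1}\int\ell\,dB$. By Girsanov's theorem, it adds $\ell$ to the drift of $\log\xi$ and $\ell Z^D$ to the drift of $D$. The density process is a martingale also in $(\G\vee\F_t)$. Hence the tilt changes neither the law of $\omega^0$ nor its conditional law given $\F_t$.

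Now fix a firm $i$ and a predictable process $\alpha$. Let $\Theta$ be a predictable set on which $t$ and $\alpha_t$ are bounded, and let $\eta>0$. Let $\tau$ be the first time at which the density process of the tilt by $-\eta\alpha\one_\Theta$ reaches $2$. The corresponding \emph{concealed deviation} is
\begin{equation}\label{deviation}
A_t=\eta\int_0^{t\wedge\tau}\alpha_s\one_\Theta\,ds,\qquad
\tilde Q^i=Q^i+(e^A-1)Q,\qquad \tilde Q^j=Q^j\ \ (j\neq i),\qquad\tilde\PP=\PP^{-\dot A}.
\end{equation}
Aggregate capital is now $e^AQ$. The hidden shock is therefore $e^A\xi$, which has the required law under $\tilde\PP$. Costs remain finite because $A$ is bounded and $\tilde\PP\leq2\PP$. Thus \eqref{deviation} is an outcome whenever $\tilde Q^i$ is a capital stock process. The rivals follow the same functionals as before and $\tilde\PP$ is equivalent to $\PP$, so this outcome is consistent with their strategies.\footnote{The deviation does not exploit a freedom to choose among outcomes. If the functionals $Q^1,\dots,Q^n$ admit only one measure satisfying the conditions for an outcome, then so do the new ones, as one sees by undoing the tilt.}

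Call $\alpha$ \emph{available} to firm $i$ if, for every such $\Theta$ and all small $\eta$, the firm may choose $\tilde Q^i$. Without a bound on investment speed, $\alpha=1$ is always available.

\begin{lemma}\label{lem:IC}
If $\alpha$ is available to firm $i$ in an equilibrium, then $\alpha\,(U-Z^i)\leq0$ a.e.
\end{lemma}

The proof is in Appendix~\ref{app:IC}. The gain from the deviation is proportional to the rent $U$ of the whole industry, whereas the loss is proportional to the firm's own sensitivity $Z^i$.

\subsection{No-rent theorem}

\begin{theorem}[No rents]\label{thm:main}
Let $n\geq2$ and $\eps>0$. In every equilibrium, almost surely,
\begin{equation*}
U_t\leq0\qquad\text{for all }t\geq0 .
\end{equation*}
If no investment makes a loss, then the outcome satisfies the free-entry conditions of perfect competition: $v_t\leq1$ for all $t$, and $v_t=1$ for $dQ$-almost all $t$.
\end{theorem}

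\begin{proof}
Apply Lemma~\ref{lem:IC} with $\alpha=1$ and sum over the firms. This gives
\begin{equation}\label{elasticity}
Z\geq nU\quad\text{a.e.}
\end{equation}
Fix $t_0\geq0$, $T=t_0+1$, and $\lambda>0$, and tilt by $\ell=\lambda\one_{(t_0,T]}$. Under $\PP^\ell$, the drift of $e^{-rt}U_t$ on $(t_0,T]$ is
\begin{equation*}
e^{-rt}\bigl(\lambda Z_t-(Y_t-r)Q_t\bigr)\geq e^{-rt}\bigl(n\lambda U_t-\xi_t\bar\pi_t\bigr).
\end{equation*}
Hence
\begin{equation*}
N_t=e^{-n\lambda(t-t_0)}e^{-rt}U_t+\int_{t_0}^te^{-n\lambda(s-t_0)}e^{-rs}\xi_s\bar\pi_s\,ds
\end{equation*}
is a local $\PP^\ell$-submartingale on $[t_0,T]$.

Let $L_t=\E[\int_0^\infty e^{-rs}\bar\pi_s\,ds\mid\G_t]$, which is finite by \eqref{integrable}. The two conditions for an outcome imply $e^{-rt}U_t\leq\xi_tL_t$. They also imply that $e^{-\lambda t}\xi_tL_t$ is a $\PP^\ell$-martingale on $[t_0,T]$. Thus $N$ is bounded above by a process of class (D), and it is a true submartingale by Fatou's lemma. Since $\E^\ell[\xi_s\mid\G\vee\F_{t_0}]=\xi_{t_0}e^{\lambda(s-t_0)}$ for $s\in[t_0,T]$, it follows that
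\begin{equation*}
e^{-rt_0}U_{t_0}\leq\E^\ell[N_T\mid\F_{t_0}]
\leq\xi_{t_0}\,\E\left[e^{-(n-1)\lambda}L_T+\int_{t_0}^Te^{-(n-1)\lambda(s-t_0)}e^{-rs}\bar\pi_s\,ds\Bigm|\G_{t_0}\right].
\end{equation*}
As $n\geq2$, the right-hand side vanishes for $\lambda\to\infty$ by dominated convergence. So $U_{t_0}\leq0$, and right-continuity gives the first claim.

If no investment makes a loss, then \eqref{decomp} yields $Q_t(v_t-1)\leq U_t\leq0$. Hence $v\leq1$, with equality $dQ$-almost everywhere.
\end{proof}

\section{Application}\label{sec:application}

The remaining results use the specification of \cite{Grenadier02}, \cite{BackPaulsen09}, and \cite{Steg24}. Let $P(x,\kappa)=x\kappa^{-1/\gamma}$ with $\gamma>1$, and let $X$ be a geometric Brownian motion in $(\G_t)$ with a given initial value. Then
\begin{equation*}
Y_t=(S_t/Q_t)^{1/\gamma},\qquad\text{where }S_t=\xi_tX_t^\gamma .
\end{equation*}
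The total shock $S^{1/\gamma}$ is a geometric Brownian motion. Denote its growth rate by $\mu$ and its volatility by $\sigma>0$. These are held fixed, so that $\eps\in(0,\gamma\sigma]$ only determines how much of the variance is hidden. Condition \eqref{integrable} becomes
\begin{equation*}
\rho=r-\gamma\mu-\tfrac12\gamma(\gamma-1)\sigma^2>0 .
\end{equation*}
Equivalently $\beta>\gamma$, where $\beta$ is the positive root of $\frac12\sigma^2\beta(\beta-1)+\mu\beta=r$. The maximum of $S/S_0$ up to an independent exponential time with rate $r$ exceeds $x\geq1$ with probability $x^{-\beta/\gamma}$. Therefore
\begin{equation}\label{supS}
\E\int_0^\infty e^{-rt}\sup_{s\leq t}S_s\,dt<\infty .
\end{equation}

The competitive price threshold and the competitive capital stock are
\begin{equation*}
p^*=(r-\mu)\frac{\beta}{\beta-1}=r+\tfrac12\sigma^2\beta,\qquad Q^*_t=q\vee\sup_{s\leq t}\frac{S_s}{(p^*)^\gamma}.
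\end{equation*}
The competitive price $Y^*=(S/Q^*)^{1/\gamma}$ is reflected at $p^*$. Its present value at time $t$ is $v^*(Y^*_t)$, where
\begin{equation*}
v^*(y)=\frac{\beta\,(y/p^*)-(y/p^*)^\beta}{\beta-1}\quad\text{for }y\leq p^*,\qquad v^*(y)=1\quad\text{for }y\geq p^*
\end{equation*}
\citep{Leahy93,Steg24}. The function $v^*$ is nondecreasing and continuously differentiable. Let $y_0=(S_0/q)^{1/\gamma}$ be the price before any investment.

\section{Unbounded investment speed}\label{sec:free}

The zero-NPV rule needs no information other than the price, so it remains an equilibrium when capacity is hidden. This part of the next theorem follows \cite{BackPaulsen09} and \cite{Steg24}. The other two parts come from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:free}
For every $n\geq2$ and $\eps>0$:
\begin{enumerate}
\item The trigger strategies with threshold $p^*$ form an equilibrium with $Q=Q^*$ and $\Pi^i=q^iv^*(y_0)$.
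\item Every equilibrium satisfies $\sum_i\Pi^i\leq q\,v^*(y_0)$.
\item Every equilibrium in which no investment makes a loss satisfies $Q=Q^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $Q^i=(q^i/q)Q^*$. This is a functional of the price history, because $\log Y^*$ is a reflected Brownian motion with drift and $\log(Q^*/Q^*_0)$ is a multiple of its local time at the barrier. The cost is finite by \eqref{supS}. So these processes form an outcome that is consistent with all trigger strategies, and \eqref{payoff} gives $\Pi^i=q^iv^*(y_0)$. Any outcome that is consistent with one rival's trigger strategy has $Y\leq p^*$ and hence $Q\geq Q^*$. Then $v_t\leq v^*(Y_t^*)\leq1$, and \eqref{payoff} gives $\Pi^i\leq q^iv^*(y_0)$.

(ii) Lemma~\ref{lem:bound} in Appendix~\ref{app:free} bounds the total payoff of any outcome by $qv^*(y_0)$ plus the expected discounted rent at a stopping time. That rent is nonpositive by Theorem~\ref{thm:main}.

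(iii) The free-entry conditions hold by Theorem~\ref{thm:main}, and Lemma~\ref{lem:unique} shows that they determine $Q$.
\end{proof}

The bound in (ii) does not depend on $\eps$. It is strictly exceeded by Grenadier's equilibrium, whose threshold is $p^*n\gamma/(n\gamma-1)$, and by all equilibria with positive option value in Theorem~3 of \cite{Steg24}. Their payoffs are therefore not limits of equilibrium payoffs as $\eps\to0$.

\section{Bounded investment speed}\label{sec:speed}

Theorem~\ref{thm:free} leaves two concerns. Its equilibrium relies on a concept that copes with multiple outcomes, and its uniqueness statement assumes that no investment makes a loss. This section addresses both by bounding the speed of investment, in the tradition of \cite{Spence79} and \cite{FudenbergTirole83}.

Suppose that a firm can finance investment of at most $K$ times its current earnings net of interest on its capital:
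\begin{equation*}
dQ^i_t=a^i_tQ^i_t\,dt,\qquad 0\leq a^i_t\leq k(Y_t)=K(Y_t-r)^+ .
\end{equation*}
Public histories are now continuous, with $\kappa_0=q$. A strategy is any predictable process $a^i$ on $\Omega$ within these bounds. Every profile has exactly one outcome (Lemma~\ref{lem:posed}), so Definition~\ref{def:eql} is ordinary Nash equilibrium. An equilibrium is \emph{symmetric} if all firms use the same strategy, which may depend on the entire history.

\begin{theorem}\label{thm:speed}
There are constants $C$ and $K_0$, independent of $\eps>0$, with the following properties.
\begin{enumerate}
\item For every $K>0$, every Nash equilibrium satisfies $\sum_i\Pi^i\leq q\,v^*(y_0)+C/K$.
\item If $q^1=\dots=q^n$ and $K\geq K_0$, there is exactly one symmetric Nash equilibrium, up to null sets. The firms invest at full speed when $Y_t\geq p_K$ and not at all otherwise. The threshold does not depend on $\eps$, and
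\begin{equation}\label{pK}
p_K=p^*\left(1+\frac{\beta-n\gamma}{(n-1)\beta K}\right)+O(K^{-2}).
\end{equation}
\item In this equilibrium $0\leq\Pi^i-q^iv^*(y_0)\leq C/K$, and $Q_t/Q^*_t\to1$ in probability as $K\to\infty$, for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lemmas used here are proved in Appendix~\ref{app:speed}.

(i) Lemma~\ref{lem:FOC} shows that \eqref{elasticity} still holds whenever no firm is at its speed limit. Lemma~\ref{lem:compare} adapts the tilting argument of Theorem~\ref{thm:main} to an inequality that holds only part of the time. With these two, Lemma~\ref{lem:upper} bounds the rent by a term of order $1/K$, and Lemma~\ref{lem:bound} turns this into the claim.

(ii) Let $z=\log(S/Q)=\gamma\log Y$. The candidate for the industry rent has the form $SR(z)$. The function $R$ and a threshold $b=\gamma\log p_K$ are determined by the valuation equation together with $R'(b)=(n-1)R(b)$, which says that \eqref{elasticity} binds at the threshold. Lemma~\ref{lem:R} constructs them and proves \eqref{pK}.

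This first-order condition is not sufficient for equilibrium. A deviating firm privately knows that its market share has changed, and it may exploit this by deviating again. Lemmas~\ref{lem:sign} and~\ref{lem:exist} exclude all such deviations by an explicit upper bound on the firm's value at every market share. Lemma~\ref{lem:sym} shows that the rent in any symmetric equilibrium equals $SR(z)$, and that this determines the strategies.

(iii) The upper bound on $\Pi^i$ follows from (i) and the lower bound from Lemma~\ref{lem:sym}. Since the firms invest only when $Y\geq p_K$, one has $Q_t\leq q\vee\sup_{s\leq t}S_s/p_K^\gamma\leq(1+O(1/K))\,Q^*_t$.

For the converse, fix a path of $S$ and $\delta\in(0,\frac12)$, and suppose that $Q_t<(1-2\delta)Q^*_t$. Then $Q^*_t>q$. So the times $s\leq t$ with $S_s\geq(1-\delta)(p^*)^\gamma Q^*_t$ form a set of measure $l>0$, where $l$ does not depend on $K$. At these times $Y_s^\gamma\geq(p^*)^\gamma(1-\delta)/(1-2\delta)$, which exceeds $p_K^\gamma$ for large $K$. Hence $Q_t\geq q\exp(K(p^*-r)l)$. This contradicts $Q_t<Q^*_t$ once $K$ exceeds a bound that depends only on $\delta$ and the path of $S$. As the law of $S$ does not depend on $K$, the claim follows.
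\end{proof}

\section{Discussion}\label{sec:discussion}

One might expect that hiding capacity justifies open-loop strategies, since firms cannot react to what they do not see. The results show the opposite. Open-loop play requires that firms know demand without consulting the price. Once they learn about market size from the price, they react to their rivals' investments after all, and they do so by investing less. This is the reaction that makes preemption profitable.

Better aggregate statistics do not help. Suppose the firms also observe $Q/\xi'$, where $\xi'$ is an independent measurement error of the form \eqref{xi}. Then $\xi/\xi'$ is public and can be included in $X$. The residual from regressing $\log\xi$ on $\log(\xi/\xi')$ is a hidden shock with smaller but positive volatility, so Theorem~\ref{thm:main} applies again. The same holds for any finite number of such statistics.

The results have limits. They concern exact equilibria, and they do not say that the gain from a concealed deviation is large when $\eps$ is small. They cover pure strategies with public randomization, but not private randomization or signals about individual firms. The hidden shock is permanent, and firms have equal and constant costs. Theorem~\ref{thm:main} is also one-sided: it does not exclude equilibria in which threats enforce loss-making investments and leave the industry worse off than under perfect competition. Theorem~\ref{thm:speed} excludes such equilibria among the symmetric ones only, and its proof uses the particular form of the speed limit.

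Within these limits, the question in the introduction has a definite answer. A monopolist keeps the option value of waiting. Two firms that must read market size from the price, even to an arbitrarily small extent, cannot.

\appendix
\numberwithin{equation}{section}

\section{Proof of Lemma~\ref{lem:IC}}\label{app:IC}

Suppose the claim is false. Since $U_{t-}=U_t$ a.e., there is then some $c>0$ such that the predictable set
\begin{equation*}
\Theta=\bigl\{t+|\alpha_t|+|U_{t-}|+|Z^i_t|+|Z_t|\leq1/c,\ \ \alpha_t(U_{t-}-Z^i_t)\geq c\bigr\}
\end{equation*}
has positive measure. Consider the deviation \eqref{deviation} for this set, and let
\begin{equation*}
V_t=e^{-rt}\bigl(U^i_t+(e^{A_t}-1)U_t\bigr)+\int_0^te^{-rs}(Y_s-r)\tilde Q^i_s\,ds .
\end{equation*}
Here $U^i$ and $U$ are the rent processes of the original outcome. Then $V_0=U^i_0$, and $V_t$ converges to $V_\infty=\int_0^\infty e^{-rs}(Y_s-r)\tilde Q^i_s\,ds$. The firm's gain from deviating is thus $\tilde\E[V_\infty-V_0]$.

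Under $\PP$, the processes $M^i_t=e^{-rt}U^i_t+\int_0^te^{-rs}(Y_s-r)Q^i_s\,ds$ and $M=\sum_jM^j$ are martingales, and
\begin{equation*}
dV=dM^i+(e^A-1)\,dM+e^{-rt}e^AU\,dA .
\end{equation*}
Under $\tilde\PP$, they acquire the drifts $-e^{-rt}Z^i\dot A$ and $-e^{-rt}Z\dot A$. So the drift of $V$ under $\tilde\PP$ is
\begin{equation}\label{gain}
e^{-rt}\dot A\,\bigl(U-Z^i+(e^A-1)(U-Z)\bigr).
\end{equation}
This drift is bounded and vanishes after time $1/c$. Moreover, $|V_t|$ is at most a constant multiple of $\Xi+\E[\Xi\mid\F_t]$, where $\Xi=\int_0^\infty e^{-rs}|Y_s-r|Q_s\,ds$ is integrable. Hence $V$ is of class (D) under $\PP$, and also under $\tilde\PP\leq2\PP$. The gain therefore equals the $\tilde\PP$-expectation of the time integral of \eqref{gain}.

Since $|A|\leq\eta/c^2$, one can choose $\eta$ so small that $|e^A-1|\leq c^3/2$. Then \eqref{gain} is a.e.\ at least $e^{-rt}\eta c/2$ on $\Theta\cap[0,\tau]$, and it is zero elsewhere. The set $\Theta\cap[0,\tau]$ is not null. Otherwise the stopped density would be constant, so that $\tau=\infty$ and $\Theta$ itself would be null. The gain is thus strictly positive, which contradicts equilibrium.\qed

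\section{Lemmas for the proof of Theorem~\ref{thm:free}}\label{app:free}

\begin{lemma}\label{lem:bound}
Let $Y^0=(S/q)^{1/\gamma}$ and $\tau^*=\inf\{t\geq0\mid Y^0_t\geq p^*\}$. Every outcome satisfies
\begin{equation*}
\sum_i\Pi^i\leq q\,v^*(y_0)+\E\bigl[e^{-r\tau^*}U_{\tau^*}\one_{\{\tau^*<\infty\}}\bigr].
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{payoff} and optional sampling, it suffices to show that $\E\int_0^{\tau^*}e^{-rt}(Y_t-r)Q_t\,dt$ is at most $q(v^*(y_0)-1)$. This is trivial if $y_0\geq p^*$. Otherwise $Y^0=Y^*$ up to $\tau^*$ and $v^*(p^*)=1$, so that
\begin{equation*}
\E\left[\int_t^{\tau^*}e^{-r(s-t)}(Y^0_s-r)\,ds\Bigm|\F_t\right]=v^*(Y^0_t)-1\leq0\qquad\text{on }\{t<\tau^*\}.
\end{equation*}
Using $Y\leq Y^0$ and Fubini's theorem,
\begin{equation*}
\E\int_0^{\tau^*}e^{-rt}(Y_t-r)Q_t\,dt\leq q\bigl(v^*(y_0)-1\bigr)+\E\int_{[0,\tau^*)}e^{-rt}\bigl(v^*(Y^0_t)-1\bigr)\,dQ_t ,
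\end{equation*}
and the last term is nonpositive.
\end{proof}

\begin{lemma}\label{lem:unique}
If an outcome satisfies $v\leq1$, with equality $dQ$-almost everywhere, then $Q=Q^*$.
\end{lemma}

\begin{proof}
This is the usual monotonicity argument. By Fubini's theorem and optional projection,
\begin{equation*}
\E\int_0^\infty e^{-rt}(Y_t-Y^*_t)(Q_t-Q^*_t)\,dt=\E\int_{[0,\infty)}e^{-rt}\bigl(v_t-v^*(Y^*_t)\bigr)\,d(Q-Q^*)_t .
\end{equation*}
All terms are finite because $v,v^*\leq1$. The right-hand side is nonnegative, since $v=1$ where $Q$ increases and $v^*(Y^*)=1$ where $Q^*$ increases. The integrand on the left is negative unless $Q_t=Q^*_t$. Right-continuity gives the claim.
\end{proof}

\section{Lemmas for the proof of Theorem~\ref{thm:speed}}\label{app:speed}

Throughout, $y=e^{z/\gamma}$, $k$ stands for $k(y)$, primes are derivatives with respect to $z$ unless stated otherwise, and $C$ denotes changing constants. Define
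\begin{equation*}
g(z)=(y-r)e^{-z},\qquad j(y)=\frac{y}{r-\mu}-1,\qquad\nu=\frac\beta\gamma-1>0,
\end{equation*}
\begin{equation*}
\LL f=\tfrac12\gamma^2\sigma^2f''+\tilde\mu f'-\rho f,\qquad\tilde\mu=\gamma\mu+\gamma(\gamma-\tfrac12)\sigma^2 .
\end{equation*}
Then $(Y-r)Q=Sg(z)$, and $g$ is bounded above. Direct calculation gives $\LL(e^{-z}j)=-g$, $\LL e^{\nu z}=0$, and $\LL e^{\theta z}\leq0$ for $\theta\in[0,\nu]$. If $Q$ grows at rate $a$, then It\^o's formula shows that
\begin{equation}\label{ito}
e^{-rt}Sf(z)\ \text{ has drift }\ e^{-rt}S(\LL f-af'),\qquad Sf(z)\ \text{ has sensitivity }\ S(f+f').
\end{equation}
The same holds with $z^i=\log(S/Q^i)$ and $a^i$ in place of $z$ and $a$.

\begin{lemma}\label{lem:posed}
Every strategy profile has exactly one outcome. In it, the tilt over a finite horizon by any predictable $\ell$ with $-k(Y)\leq\ell\leq C$ is an equivalent probability measure. Moreover,
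\begin{equation}\label{apriori}
Q_s\leq Q_t\vee r^{-\gamma}\sup_{[t,s]}S\ \ \text{ for }s\geq t,\qquad U\leq CS,\qquad|U-Qj(Y)|\leq CS .
\end{equation}
\end{lemma}

\begin{proof}
Stop $\ell$ when $Y$ first exceeds a level $c$. The stopped process is bounded. Under the resulting measure, $Y\leq(S/q)^{1/\gamma}$ and the drift of $\log S$ is bounded above uniformly in $c$. So the probability of stopping before a fixed time vanishes as $c\to\infty$, and the unstopped density is a martingale.

Apply this to the outcome without investment and to $\ell=-\dot Q/Q$, where $Q$ is the functional given by the profile. This yields an outcome of the profile on every finite horizon, and these are consistent. Conversely, in any outcome of the profile, the stopped tilt by $\dot Q/Q$ gives the no-investment law up to the stopping time. This proves uniqueness.

The first bound in \eqref{apriori} holds because $Q$ increases only when $S>r^\gamma Q$. With \eqref{supS}, it makes investment costs finite. The second holds because $g$ is bounded above. For the third, note that $Q_tj(Y_t)$ is the rent if investment stops at $t$. The two rent flows at time $s$ differ only if $Q_s>Q_t$, and then both are at most $C\sup_{[t,s]}S$ in absolute value. Now use \eqref{supS}.
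\end{proof}

\begin{lemma}\label{lem:FOC}
In every equilibrium, $Z^i\geq U$ a.e.\ on $\{a^i<k\}$. In a symmetric equilibrium with equal initial capital and common strategy $a$, also $Z\leq nU$ a.e.\ on $\{a>0\}$.
\end{lemma}

\begin{proof}
Under \eqref{deviation}, firm $i$ invests at the rate $a^iQ^i+(e^A-1)\dot Q+e^AQ\dot A$. For $\alpha=(k-a^i)Q^i/Q$, this lies in $[0,k\tilde Q^i]$ as soon as $\eta e^A\leq1$. So this $\alpha$ is available.

In the symmetric case take $\alpha=-a$. The rate is then $a\tilde Q^i+e^AQ\dot A$. It lies in $[0,a\tilde Q^i]$ once $\eta$ is so small that $\eta\leq1/(2n)\leq\tilde Q^i/Q$. So this $\alpha$ is available too. Both claims now follow from Lemma~\ref{lem:IC}, using $Z^i=Z/n$ for the second.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $D\leq CS$ be a semimartingale with integrable values such that $e^{-rt}D_t$ has drift $e^{-rt}\phi_t$. Suppose there are a predictable set $H$ and a predictable process $0\leq\delta\leq k(Y)$ such that a.e.
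\begin{equation*}
Z^D\geq nD\ \text{ on }H,\qquad\phi-\delta(Z^D-D)\geq-CS\one_H .
\end{equation*}
Then $D\leq0$.
\end{lemma}

\begin{proof}
Fix $t_0<T$ and $\lambda>0$. Tilt by $\ell=\lambda\one_H-\delta$ on $(t_0,T]$, and let
\begin{equation*}
\Gamma_t=\exp\left(-rt-\int_{t_0}^t(n\lambda\one_H-\delta)\,ds\right).
\end{equation*}
Under $\PP^\ell$, the drift of $\Gamma D$ is
\begin{equation*}
\Gamma\bigl(\phi-\delta(Z^D-D)+\lambda\one_H(Z^D-nD)\bigr)\geq-C\Gamma S\one_H .
\end{equation*}
The drift of $\Gamma S$ is $-\Gamma S(\rho+(n-1)\lambda\one_H)$, and its volatility is that of $S$. So $e^{\rho t}\Gamma_tS_t$ is dominated by an exponential Brownian martingale with the same value at $t_0$.

With $c=C/((n-1)\lambda)$, the process $\Gamma(D-cS)$ is therefore a local submartingale that is bounded above by a martingale. Hence it is a submartingale, and
\begin{equation*}
D_{t_0}-cS_{t_0}\leq Ce^{-\rho(T-t_0)}S_{t_0}.
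\end{equation*}
Let $T\to\infty$ and $\lambda\to\infty$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\theta=\nu\wedge1$. In every equilibrium,
\begin{equation*}
U\leq\Phi=\frac{r^{-\gamma(1+\theta)}}{\theta K}\,S\sum_ie^{\theta z^i}.
\end{equation*}
In particular, $U_{\tau^*}\leq C/K$ on $\{\tau^*<\infty\}$, where $C$ does not depend on $K$ or $\eps$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:compare} to $D=U-\Phi$, with $\delta=0$ and $H=\{a^i<k\text{ for all }i\}$. On $H$, Lemma~\ref{lem:FOC} gives $Z\geq nU$, whereas $Z^\Phi=(1+\theta)\Phi\leq n\Phi$. So $Z^D\geq nD$ there. By \eqref{ito} and $\LL e^{\theta z}\leq0$,
\begin{equation*}
\phi\geq S\left(-g(z)+\frac{r^{-\gamma(1+\theta)}}{K}\sum_ia^ie^{\theta z^i}\right).
\end{equation*}
This is always at least $-CS$. It is nonnegative if $Y\leq r$. It is also nonnegative if $Y>r$ and some $a^i$ equals $K(Y-r)$, because then $z^i\geq z\geq\gamma\log r$. So $\phi\geq0$ off $H$, and $D\leq0$ follows. For the last claim, use $S_{\tau^*}=S_0\vee q(p^*)^\gamma$ and $Q^i\geq q^i$.
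\end{proof}

\begin{lemma}\label{lem:R}
Let $z^*=\gamma\log p^*$. For all large $K$, there are a number $b$ with $|b-z^*|\leq\frac14$ and a $C^1$ function $R$, smooth on either side of $b$, with the following properties, where $a^*(z)=k\one_{\{z\geq b\}}$.
\begin{enumerate}
\item $\LL R-a^*R'+g=0$ for $z\neq b$, and $R'(b)=(n-1)R(b)$.
\item $e^bR(b)=\frac{1}{(n-1)K}+O(K^{-2})$, and $p_K=e^{b/\gamma}$ satisfies \eqref{pK}.
\item For $z\leq b$, $e^zR-j(y)$ is a multiple of $y^\beta$. The functions $R-e^{-z}j$ and $kR'$ are bounded.
\item For $z>b$, $R>R(b)$ and $R'\leq R'(b)$. Moreover, $R'\geq0$ on $[b,b+\frac12]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p^*>r$, there is an interval $I=[z^*-d,z^*+d]$ with $0<d\leq\frac14$ on which $y>r$. Let $\LL_kf=\LL f-kf'$. All $O$-terms below are uniform in $b\in I$ and $z\geq b$.

\emph{Step 1: the equation above the threshold.} Consider the diffusion with generator $\LL_k+\rho$ that is reflected at $z^*-d$. Let $f_0$ be the expected integral of $e^{-\rho t}g$ along it, and let $f_1$ be the expectation of $e^{-\rho t}$ at its first visit to $z^*-d$. Both are bounded, $\LL_kf_0=-g$, $\LL_kf_1=0$, and $f_1$ is positive and decreasing. For $b\in I$, there is thus a unique multiple of $f_1$ whose addition to $f_0$ gives a function $R_b$ with $R_b'(b)=(n-1)R_b(b)$. The value $R_b(b)$ is continuous in $b$.

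\emph{Step 2: an estimate.} The following comparison principle holds on $[b,\infty)$. If $f$ is bounded, $\LL_kf\geq0$, and $f'(b)\geq(n-1)f(b)$, then $f\leq0$. Indeed, for $c$ large and any $\eta>0$, the function $f-\eta(z+c)$ satisfies the same two inequalities and attains a maximum. This maximum cannot be positive in the interior, as $\rho>0$, and it cannot be positive at $b$.

Let $G_b(z)=\frac{n}{n-1}e^{-b}-e^{-z}$. It satisfies the same boundary condition as $R_b$, and $kG_b'=Kg$. Hence $\LL_k(KR_b-G_b)=-\LL G_b=O(1)$. Let $f_2=c-e^{-z/\gamma}$, with $c$ so large that $f_2'\leq(n-1)f_2$ on $I$. Then $\LL_kf_2=O(1)-\frac K\gamma(1-\frac ry)$, which is at most $-c_1K$ for some $c_1>0$ and large $K$. Comparing $\pm(KR_b-G_b)$ with a multiple of $f_2/K$ gives
\begin{equation}\label{estimate}
KR_b=G_b+O(1/K)\qquad\text{on }[b,\infty).
\end{equation}

\emph{Step 3: the threshold.} Extend $R_b$ continuously to $z<b$ as $e^{-z}u$, where $u-j(y)$ is a multiple of $y^\beta$. This solves $\LL R_b+g=0$, and $u'=\frac\beta\gamma(u+1-y/p^*)$. The extension is $C^1$ if and only if $u'=nu$ at $b$, that is,
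\begin{equation*}
\frac{e^{b/\gamma}}{p^*}-1=\left(1-\frac{n\gamma}{\beta}\right)e^bR_b(b).
\end{equation*}
By \eqref{estimate}, $e^bR_b(b)=\frac1{(n-1)K}+O(K^{-2})$. For large $K$, the intermediate value theorem gives a solution $b\in I$. Let $R=R_b$. This proves (i), (ii), and all of (iii) except the bound on $kR'$.

For that bound only $z\geq b$ matters. There $\frac12\gamma^2\sigma^2R''=(k-\tilde\mu)R'+\rho R-g$, and $k>2|\tilde\mu|$ for large $K$. Let $c_2=\sup_{z\geq b}|\rho R-g|$. If $|R'|>c_2/(k-\tilde\mu)$ at some point, then $|R'|$ increases from there on, because $k$ is increasing. This is impossible since $R$ is bounded. So $k|R'|\leq2c_2$.

\emph{Step 4: proof of \emph{(iv)}.} On $[b,b+1]$, $g$ is bounded away from zero and $R=O(1/K)$. For large $K$, the differential equation thus excludes a local minimum of $R$ in $(b,b+1)$. By \eqref{estimate}, all values of $R$ on $[b+1,\infty)$ exceed all its values on $[b,b+\frac12]$. These two facts imply that $R>R(b)$ for $z>b$ and that $R$ is nondecreasing on $[b,b+\frac12]$.

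Finally, suppose that $R'$ exceeds $R'(b)>0$ somewhere on $(b,\infty)$. As $R$ is bounded, $R'$ then has an interior local maximum above $R'(b)$. Differentiating the equation gives
\begin{equation*}
\tfrac12\gamma^2\sigma^2R'''+(\tilde\mu-k)R''-(\rho+k')R'+g'=0 ,
\end{equation*}
so $k'R'\leq g'$ at that point. With $k'=Ky/\gamma$ and $g'=(y/\gamma-y+r)e^{-z}$, this means
\begin{equation*}
KR'\leq\bigl(1-\gamma(1-r/y)\bigr)e^{-z}\leq(1-c_3)e^{-b}
\end{equation*}
for a constant $c_3>0$ that does not depend on $K$. But $KR'(b)=e^{-b}+O(1/K)$ by (i) and (ii), which is a contradiction for large $K$.
\end{proof}

For a market share $w\in(0,1)$, define
\begin{equation*}
\psi(w)=\int_{1/n}^w\frac{nx-1}{1-x}\,dx\geq0,\qquad h(z)=R(b)\,e^{\nu\min(z-b,0)},\qquad F(z,w)=wR(z)+\psi(w)h(z).
\end{equation*}
The term $\psi h$ will bound what a firm can gain from having a share other than $1/n$. Its marginal incentive to invest is
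\begin{equation*}
\Lambda(z,w)=(1-w)F_w-F_z=(1-w)R-wR'+(nw-1)h-\psi(w)h' .
\end{equation*}

\begin{lemma}\label{lem:sign}
For all large $K$ and all $w\in(0,1)$, $\Lambda\leq0$ for $z<b$ and $\Lambda\geq0$ for $z>b$. Both inequalities are strict for $w=1/n$, where $n\Lambda=(n-1)R-R'$. Moreover, $R'\geq0$ for all $z\leq b\vee z^*$.
\end{lemma}

\begin{proof}
For $z>b$, one has $\Lambda=(1-w)(R-R(b))+w(R'(b)-R')>0$ by Lemma~\ref{lem:R}(iv).

For $z\leq b$ and $w\in[0,1]$, let $T_w=((1-w)R-wR')/h$. Then $T_w(b)=1-nw$, so that
\begin{equation*}
\Lambda/h=T_w(z)-T_w(b)-\nu\psi(w)\qquad\text{for }z<b .
\end{equation*}
The explicit form of $R$ in Lemma~\ref{lem:R}(iii) gives
\begin{equation*}
T_w'=\frac{\beta}{\gamma e^bR(b)}\left(\frac{p_K}{y}\right)^\beta\left(1-\Bigl(1-\frac w\gamma\Bigr)\frac{y}{p^*}\right).
\end{equation*}
If $w\geq1/(2n)$, this is positive for all $y\leq p_K$ when $K$ is large, because $p_K\to p^*$. Then $\Lambda<0$.

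If $w<1/(2n)$, then $T_w'$ can be negative only where $p^*<y\leq p_K$. By Lemma~\ref{lem:R}(ii), this range has length $O(1/K)$, and the negative part of $T_w'$ is $O(1)$ on it. Hence $T_w(z)-T_w(b)\leq O(1/K)$. For large $K$ this is less than $\nu\psi(1/(2n))\leq\nu\psi(w)$, so again $\Lambda<0$.

Finally, $-R'/h=T_1\leq T_1(b)=1-n<0$ for $z\leq b$. Since $z^*\leq b+\frac12$, Lemma~\ref{lem:R}(iv) completes the last claim.
\end{proof}

From now on, the initial capital stocks are equal and $K$ is large enough for Lemmas~\ref{lem:R} and~\ref{lem:sign}.

\begin{lemma}\label{lem:exist}
The profile in which every firm uses $a^*(z_t)$ is a Nash equilibrium.
\end{lemma}

\begin{proof}
Let firm $i$ use any strategy $a$, and let $w=Q^i/Q$ be its share. Then $w_0=1/n$,
\begin{equation*}
\dot w=w(1-w)(a-a^*),\qquad\dot Q/Q=a^*+w(a-a^*),
\end{equation*}
and the firm's rent flow is $wSg(z)$. Consider
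\begin{equation*}
V_t=e^{-rt}S_tF(z_t,w_t)+\int_0^te^{-rs}w_sS_sg(z_s)\,ds .
\end{equation*}
By the It\^o--Tanaka formula and Lemma~\ref{lem:R}(i), $V$ is the sum of a local martingale, a local time term at $b$, and the time integral of
\begin{equation*}
e^{-rt}S\Bigl(\psi(w)(\LL h-a^*h')+w(a-a^*)\Lambda(z,w)\Bigr).
\end{equation*}
The local time term is nonincreasing, because $h$ has a concave kink at $b$ and $\psi\geq0$. The expression $\LL h-a^*h'$ equals $0$ below $b$ and $-\rho R(b)$ above $b$. Further, $a\geq a^*$ below $b$ and $a\leq a^*$ above $b$, so $(a-a^*)\Lambda\leq0$ by Lemma~\ref{lem:sign}. Thus $V$ is a local supermartingale.

Lemma~\ref{lem:R}(iii) gives $|SR|\leq C(Q+S)$, and hence $SF\geq-C(Q+S)$. By \eqref{supS} and \eqref{apriori}, $\sup_{t\leq T}(Q_t+S_t)$ is integrable and $e^{-rT}\E[Q_T+S_T]\to0$. Fatou's lemma and $T\to\infty$ then yield
\begin{equation*}
\Pi^i-q^i\leq V_0=S_0R(z_0)/n .
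\end{equation*}
If $a=a^*$, then $w\equiv1/n$ and $\psi(w)\equiv0$. In this case $V$ is a martingale by the same bounds, and equality holds.
\end{proof}

\begin{lemma}\label{lem:sym}
In every symmetric equilibrium, $U\geq Q(v^*(Y)-1)$, $U=SR(z)$, and the common strategy $a$ equals $a^*(z)$ a.e.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:FOC}, a.e.
\begin{equation}\label{symFOC}
Z\geq nU\ \text{ on }\{a<k\},\qquad Z\leq nU\ \text{ on }\{a>0\}.
\end{equation}
Lemma~\ref{lem:compare} is now applied three times. In each case $|D|\leq CS$ by \eqref{apriori}, Lemma~\ref{lem:R}(iii), and the formula for $v^*$.

\emph{Step 1: the competitive lower bound.} Let $R_0=e^{-z}(v^*(y)-1)$. This function is $C^1$, nonpositive, and nondecreasing, and it vanishes for $z\geq z^*$. It satisfies $\LL R_0+g=g\one_{\{z>z^*\}}\geq0$, and $kR_0'$ is bounded. Take $D=SR_0-U$, $H=\{a>0\}$, and $\delta=0$. On $H$,
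\begin{equation*}
Z^D-nD=(nU-Z)+S\bigl(R_0'-(n-1)R_0\bigr)\geq0 .
\end{equation*}
Also $\phi=S(\LL R_0+g-aR_0')\geq-CS\one_H$. Hence $U\geq SR_0$, which is the first claim. In particular, $U\geq0$ whenever $z\geq z^*$.

\emph{Step 2: $U\leq SR$.} Take $D=U-SR$, $H=\{a<a^*\}$, and $\delta=0$. Then
\begin{equation}\label{Dformulas}
\phi=S(a-a^*)R',\qquad Z^D-nD=(Z-nU)+nS\Lambda(z,1/n).
\end{equation}
On $H$ one has $a<k$ and $z\geq b$. So $Z^D\geq nD$ by \eqref{symFOC} and Lemma~\ref{lem:sign}, and $\phi\geq-CS$ because $kR'$ is bounded. Off $H$, either $a=a^*$, or $a>a^*$ and $z<b$, in which case $R'\geq0$. So $\phi\geq0$ off $H$, and $D\leq0$ follows.

\emph{Step 3: $U\geq SR$.} Take $D=SR-U$, which reverses the signs of both expressions in \eqref{Dformulas}. Let $H=\{a>a^*\}$ and $\delta=(a^*-a)\one_{\{R'<0\}}$. By Lemma~\ref{lem:sign}, $R'<0$ implies $z>b\vee z^*$, so $0\leq\delta\leq k$.

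On $H$ one has $a>0$, $z<b$, and $\delta=0$. Thus $Z^D\geq nD$ and $\phi\geq-CS$ there. Off $H$ and where $\delta=0$, $\phi=S(a^*-a)R'\geq0$. Where $\delta>0$, one has $\phi=\delta SR'$ and $Z^D-D=SR'-(Z-U)$, and therefore
\begin{equation*}
\phi-\delta(Z^D-D)=\delta(Z-U)\geq\delta(n-1)U\geq0 .
\end{equation*}
Here the first inequality uses $a<k$ and \eqref{symFOC}, and the second uses $z>z^*$ and Step~1. Hence $D\leq0$.

Steps 2 and 3 give $U=SR(z)$, so that $nU-Z=nS\Lambda(z,1/n)$ by \eqref{ito}. This is strictly negative for $z<b$ and strictly positive for $z>b$, and $z\neq b$ a.e. By \eqref{symFOC}, $a=0$ in the first case and $a=k$ in the second.
\end{proof}

\end{document}
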